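\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{na}[theorem]{}

\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\APerf}{APerf}
\DeclareMathOperator{\DCoh}{DCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
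\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pY}{\mathit{prop}/Y}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

\title{Coherent kernels by base change and d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear functors between derived categories of quasi-coherent sheaves are described by
integral kernels. Ben-Zvi, Nadler and Preygel found the kernels that describe functors
with coherent values. Functors on perfect complexes correspond to properly supported
coherent kernels, and functors on coherent complexes to properly supported kernels that
are coherent relative to the source. We give short proofs of both theorems. For the
first, one base change argument yields both the coherence of the kernel and the
properness of its support. The second follows from the same argument and a d\'evissage
of coherent sheaves, and the base no longer needs to be smooth. The proofs involve no
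compactification, no reduction to projective space, no Grothendieck duality and no
$!$-integral transforms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Coherent kernels and perfect complexes}

A kernel theorem describes the linear functors between two categories of sheaves by
means of sheaves on a fiber product. For perfect and quasi-coherent complexes, such
theorems are found in \cite{Orlov,Toen,BFN}. On a singular space the bounded coherent
complexes form a different category, for which Ben-Zvi, Nadler and Preygel \cite{BNP}
proved two kernel theorems. This paper gives short proofs of both.

\begin{remark}[Conventions]
We work over a field $k$ of characteristic zero. Rings, algebraic spaces, stacks and
functors are derived unless called classical, and grading is homological. A stack $S$
is \emph{perfect} if it has affine diagonal and $\QC(S)=\Ind\Perf S$. A subcategory is
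\emph{thick} if it is closed under cones, shifts and retracts.

A \emph{sheaf} is an object of the heart of $\QC$. For a locally Noetherian algebraic
stack $Z$, we write $\Coh Z$ for the abelian category of coherent sheaves. We write
$\APerf Z$ for the almost perfect complexes, which are those that have coherent
homology and are locally bounded below, and $\DCoh Z\subset\APerf Z$ for the locally
bounded ones.
\end{remark}

\begin{remark}[Standing assumptions]
Throughout, $S$ is a perfect stack, $f\colon X\to S$ is a quasi-compact separated
relative algebraic space, locally almost of finite presentation, and $Y$ is a locally
Noetherian algebraic stack over $S$. We put $Z=X\times_SY$, with projections
$p\colon Z\to X$ and $\pi\colon Z\to Y$. A kernel $K\in\QC(Z)$ has the transform
\[ \Phi_K(M)=\pi_*(p^*M\otimes K). \]
The subscript $\pY$ selects the kernels each of whose homology sheaves has support
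proper over $Y$. It may be dropped when $f$ is proper.
\end{remark}

We start, as \cite{BNP} does, from the quasi-coherent theory. If $X$ is perfect, then
\cite[Theorem~4.14]{BFN} gives an equivalence
\begin{equation}\label{eq:BFN}
\Phi\colon\QC(Z)\isoto\Fun^{ex}_{\Perf S}(\Perf X,\QC(Y)).
\end{equation}
So the problem is one of recognition:
\begin{center}
\emph{How is the finiteness of a kernel read off from the values of its transform?}
\end{center}
The first answer is proved in Section~\ref{sec:perf}.

\begin{theorem}[{\cite[Theorems~1.1.3 and~3.0.2]{BNP}}]\label{thm:perf}
For $X$ perfect, \eqref{eq:BFN} restricts to an equivalence
\[ \Phi\colon\DCoh_{\pY}(Z)\isoto\Fun^{ex}_{\Perf S}(\Perf X,\DCoh Y). \]
\end{theorem}

\begin{remark}
The assumption that $X$ is perfect is made at the start of \cite[\S3]{BNP}, and the
proof there uses it to obtain \eqref{eq:BFN}, although the displayed theorems do not
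repeat it. It is automatic when $S$ is an algebraic space. We do not know whether it
is automatic for every perfect $S$. It cannot be bypassed: we check in
\S\ref{ssec:complement} that for quotients of proper spaces it follows from the
conclusion of the theorem. The second theorem does not need it.
\end{remark}

\subsection{Functors on $\DCoh$}

\begin{defn}\label{def:rel}
Let $\DCoh(Z/X)\subset\APerf Z$ consist of the complexes $K$ of finite Tor-dimension
over $X$. This means that, locally on $Y$, there is an integer $b$ such that
$H_i(p^*M\otimes K)=0$ for all $i>b$ and all quasi-coherent sheaves $M$ on $X$.
\end{defn}

Affine charts of $X$ are affine morphisms, so by the projection formula this agrees
with finite Tor-dimension on charts. The second answer is proved in
Section~\ref{sec:dcoh}.

\begin{theorem}\label{thm:dcoh}
Suppose that the perfect stack $S$ is algebraic, quasi-compact and locally almost of
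finite presentation over $k$. Then there is an equivalence
\[ \Phi\colon\DCoh_{\pY}(Z/X)\isoto\Fun^{ex}_{\Perf S}(\DCoh X,\DCoh Y). \]
\end{theorem}

\begin{remark}
A smooth quasi-compact $k$-stack with affine diagonal is perfect by \cite{DG}. Taking
$S$ of this kind and $Y$ locally of finite presentation over $S$, we recover
\cite[Theorem~1.2.4]{BNP} and its version with supports,
\cite[Corollary~5.0.5]{BNP}. Theorem~\ref{thm:dcoh} also allows $S$ to be singular and
$Y$ to be merely locally Noetherian.
\end{remark}

\begin{remark}\label{rem:support}
For $K\in\DCoh_{\pY}(Z/X)$, the whole support of $K$ is closed and proper over $Y$.
Indeed, at a point of the support, the lowest nonzero homology of $K$ is unchanged by
tensoring with $p^*H_0(\cO_X)$, so it lies in degree at most $b$. Locally on $Y$, the
support of $K$ is therefore the union of the supports of finitely many $H_i(K)$.
\end{remark}

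\subsection{Testing kernels and bounding functors}

Take $Y$ affine, and suppose that the cohomology of $P\otimes K$ is finite for every
perfect $P$. This property survives every Noetherian base change, and it passes from
perfect to almost perfect test objects by truncation. We then need only two test
objects. The graph of an affine chart of $Z$ recovers the restriction of $K$ to that
chart, which gives coherence. A closed subspace of the support gives universal
closedness, by Nakayama's lemma.

For Theorem~\ref{thm:dcoh}, we show by Noetherian induction that an exact functor with
bounded values is uniformly bounded on coherent sheaves. Such a functor extends along
Postnikov towers to perfect complexes. It then has a kernel by \eqref{eq:BFN}, to which
the previous argument applies.

For comparison, the proof of Theorem~\ref{thm:perf} in \cite{BNP} reduces to
Beilinson's resolution of the diagonal of $\mathbb P^n$, by way of Nagata
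compactification and Chow's lemma. The proof of Theorem~\ref{thm:dcoh} there first
develops $!$-integral transforms of ind-coherent sheaves. It then uses Grothendieck
duality, a generator of $\DCoh$ and a K\"unneth theorem, and repeats the reduction to
$\mathbb P^n$. We neither use nor reprove these results on ind-coherent sheaves.

The case $Y=S$ has been approached in several other ways. Projective schemes over a
field are treated in \cite[Appendix~A]{BvdB} and \cite{Rouquier}. Neeman
\cite{Neeman1,Neeman2} proves representability theorems for homological functors on
proper schemes over a Noetherian ring, using approximable triangulated categories.
Rossanigo \cite{Rossanigo} proves abstract kernel theorems which apply to proper maps,
the second of them in the presence of a suitable regular alteration. Sanders
\cite{Sanders} characterizes proper maps of Noetherian schemes by the detection of
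pseudo-coherence, extending a result of Lipman \cite[(4.3.9)]{Lipman}, with a proof
that uses Nagata compactification and Beilinson's resolution.

Several of our steps have close precedents. Testing against a graph is a local form of
Beilinson's method. The relation between finiteness of pushforward, base change and
universal closedness is studied in \cite[\S2.4]{HLP}; see also \cite{HallLi} for base
change. Lemma~\ref{lem:bounded} is known (see \cite[Tag~0GEI]{Stacks}, and the argument
of Stefanich in the correction to \cite{BNP}), and we prove it by the Koszul induction
of \cite{BvdB,LN}. Lemma~\ref{lem:truncate} is a soft substitute for approximation by
perfect complexes \cite{LN}. For schemes, Lemma~\ref{lem:smooth}(2) is due to Gaitsgory
\cite{Gaitsgory}. Automatic boundedness appears in \cite{Orlov} for smooth projective
varieties, and it is also the first step in \cite[\S5]{BNP}. The d\'evissage by which
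we prove it resembles those used to construct generators in \cite{BNP,IT,DL}.

\section{Preliminaries}

We collect the standard facts that we use besides \eqref{eq:BFN}.

\begin{na}[Algebraic spaces]\label{na:spaces}
Let $W$ be a quasi-compact separated algebraic space over a ring $A$. Then $W$ is
perfect. The functor $\Gamma(W,-)$ preserves colimits, commutes with base change in
$A$, and has finite cohomological dimension. There are quasi-compact opens
$\emptyset=U_0\subset\dots\subset U_n=W$, and \'etale maps $V_j\to U_j$ with $V_j$
affine which are isomorphisms over the complement of $U_{j-1}$, so that
\[ \QC(U_j)=\QC(U_{j-1})\times_{\QC(U_{j-1}\times_{U_j}V_j)}\QC(V_j). \]
See \cite[\S3.4.2 and \S9.6.1]{SAG}.
\end{na}

\begin{na}[Generation]\label{na:gen}
Let $u\colon W'\to W$ be an affine morphism or a quasi-compact open immersion of
perfect stacks. Since $u_*$ is conservative, $u^*\Perf W$ generates $\Perf W'$ as a
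thick subcategory. This applies to $p\colon Z\to X$ when $X$ is perfect and $Y$ is
affine.
\end{na}

\begin{na}[Properness]\label{na:proper}
Let $W$ be a classical separated algebraic space of finite type over a classical
Noetherian ring $R$. If $W$ is proper, its coherent sheaves have finitely generated
cohomology \cite[IV.4.1]{Knutson}. For $W$ to be proper, it suffices that
$W\times_R\mathbb A^n_R\to\mathbb A^n_R$ be closed for all $n$
\cite[Limits of Algebraic Spaces, ``Universally closed morphisms'']{Stacks}. The image
of a quasi-compact morphism is closed if it is stable under specialization.
\end{na}

\begin{na}[Coherent sheaves]\label{na:coh}
Let $W$ be a Noetherian algebraic stack with affine diagonal. Almost perfect complexes
are stable under pullback and tensor product. By Nakayama's lemma, the derived fiber of
$E\in\APerf W$ at a point is nonzero exactly when that point is in the support of some
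$H_i(E)$. Every quasi-coherent sheaf is the filtered union of its coherent subsheaves
\cite[15.4]{LMB}.

For $N\in\DCoh W$, the functor $\Hom(N,-)$ preserves filtered colimits of uniformly
bounded above complexes, and $\cHom(N,-)$ commutes with smooth pullback on bounded
above complexes. On affines both facts follow from the almost perfectness of $N$
\cite[\S7.2.4]{HA}, and they globalize by descent. Hence the restricted Yoneda functor
\[ h\colon\QC(W)\longrightarrow\Ind\DCoh W,\qquad h(M)=\Hom(-,M)|_{\DCoh W}, \]
which is exact and is the usual inclusion on $\DCoh W$, preserves filtered colimits of
uniformly bounded above complexes.
\end{na}

One formal lemma takes care of all questions of linearity.

\begin{lemma}\label{lem:kan}
Let $\cC\subset\cC'$ be a full inclusion of small stable $\Perf S$-modules, and let
$\cD$ be a complete and cocomplete stable $\Perf S$-module. The restriction
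\[ \Fun^{ex}_{\Perf S}(\cC',\cD)\longrightarrow\Fun^{ex}_{\Perf S}(\cC,\cD) \]
has left and right adjoints, given on underlying functors by left and right Kan
extension. In particular, it is fully faithful on the functors that are left Kan
extended from $\cC$, and on those that are right Kan extended from $\cC$.
\end{lemma}

\begin{proof}
Exact linear functors $\cC\to\cD$ are the same as colimit-preserving linear functors
$\Ind\cC\to\cD$, and likewise for $\cC'$. The inclusion $\Ind\cC\to\Ind\cC'$ has a
colimit-preserving right adjoint $r$. The maps $P\otimes r(E)\to r(P\otimes E)$ are
invertible because each $P\in\Perf S$ is dualizable, so this is an adjunction of
$\Perf S$-modules. Precomposition with $r$ is therefore left adjoint to restriction. It
computes the left Kan extension, since $r(E)=\colim_{C\in\cC_{/E}}C$. For the right
adjoint, apply the same argument to the opposite categories.
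\end{proof}

\section{Functors on $\Perf$}\label{sec:perf}

\begin{na}
Until the last proof of this section, $A$ is a Noetherian ring and $Z$ is any
quasi-compact separated algebraic space almost of finite presentation over $A$. For an
$A$-algebra $B$, the subscript $B$ denotes base change. If $B$ is Noetherian, then so
is $Z_B$.
\end{na}

Both theorems rest on the following statement.

\begin{prop}\label{prop:key}
Let $K\in\QC(Z)$, and suppose that $\Gamma(Z,P\otimes K)\in\APerf A$ for all
$P\in\Perf Z$. Then $K$ is almost perfect, and each $H_i(K)$ has support proper over
$A$.
\end{prop}

We prove it after two lemmas. The first detects boundedness.

\begin{lemma}\label{lem:bounded}
Let $K\in\QC(Z)$. If $\Gamma(Z,P\otimes K)$ is bounded below for every $P\in\Perf Z$,
then $K$ is bounded below. The same holds with ``above'' in place of ``below''.
\end{lemma}

\begin{proof}
Fix one of the two meanings of ``bounded''. It is preserved by tensoring with a perfect
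complex, by $\Gamma(Z,-)$, and by pushforward along open immersions. We induct on the
length $n$ of a chain as in \ref{na:spaces}, the case $n=0$ being trivial. Write
$j\colon U=U_{n-1}\to Z$ and $\eta\colon V_n=\Spec B\to Z$. Choose
$g_1,\dots,g_r\in H_0(B)$ cutting out the complement of $\eta^{-1}U$, and put
\[ Q_m=\bigotimes_{l=1}^r\fib(g_l^m\colon B\to B),\qquad K'=\fib(K\to j_*j^*K). \]
Then $j^*K'=0$ and $\eta^*K'=\colim_m Q_m\otimes\eta^*K$.

Glue $Q_1$ to the zero complex on $U$. This gives $Q\in\Perf Z$ with
$\Gamma(Z,Q\otimes K)=Q_1\otimes\eta^*K$, so the latter is bounded. Each $Q_m$ is an
iterated extension of copies of $Q_1$. Hence the same bound holds for every
$Q_m\otimes\eta^*K$, and $K'$ is bounded. It follows that
\[ \Gamma(U,j^*P\otimes j^*K)
   =\cone\bigl(\Gamma(Z,P\otimes K')\to\Gamma(Z,P\otimes K)\bigr) \]
is bounded for all $P\in\Perf Z$. By \ref{na:gen} and induction, $j^*K$ is bounded.
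Therefore so are $j_*j^*K$ and $K$.
\end{proof}

The second lemma enlarges the supply of test objects. Call an exact functor $G$ from
$\APerf Z$ or $\DCoh Z$ to $\Mod_A$ \emph{right bounded} if, for some $c$, it sends
connective objects into $(\Mod_A)_{\ge-c}$. In that case, for every $E$,
\begin{equation}\label{eq:trunc}
H_iG(E)\isoto H_iG(\tau_{\le n}E)\qquad\text{whenever } n\ge i+c.
\end{equation}

\begin{lemma}\label{lem:truncate}
Let $G\colon\APerf Z\to\Mod_A$ be exact and right bounded.
\begin{enumerate}
\item $G$ is left Kan extended from $\Perf Z$.
\item If $G(\Perf Z)\subset\APerf A$, then $G(\APerf Z)\subset\APerf A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E\in\APerf Z$ as the filtered colimit of all the perfect complexes $P_\alpha$
mapping to it. Fix $i$ and take $n\ge i+c$. Then
$\tau_{\le n}E=\colim\tau_{\le n}P_\alpha$ in $\QC(Z)$. All these truncations lie in
$\DCoh Z$, so applying $h$ shows that the same formula holds in $\Ind\DCoh Z$.
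Consequently $G(\tau_{\le n}E)=\colim G(\tau_{\le n}P_\alpha)$, and $\tau_{\le n}E$ is
a retract of some $\tau_{\le n}P_\alpha$. By \eqref{eq:trunc}, the first fact gives
$H_iG(E)=\colim H_iG(P_\alpha)$, which is (1). The second makes $H_iG(E)$ a retract of
some $H_iG(P_\alpha)$. As $G(E)$ is bounded below, this gives (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemma~\ref{lem:bounded}, $K$ is bounded below. So for every Noetherian $A$-algebra
$B$, the functor $\Gamma(Z_B,-\otimes K_B)$ is right bounded. For $P\in\Perf Z$, it
sends $P_B$ to the almost perfect $B$-module $B\otimes_A\Gamma(Z,P\otimes K)$. By
\ref{na:gen} and Lemma~\ref{lem:truncate}(2),
\begin{equation}\label{eq:star}
\Gamma(Z_B,E\otimes K_B)\in\APerf B\qquad\text{for all } E\in\APerf Z_B.
\end{equation}

\smallskip\noindent\emph{Coherence.}
Let $u\colon\Spec B\to Z$ be \'etale. Its graph $\gamma\colon\Spec B\to Z_B$ is a
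closed immersion because $Z$ is separated, so $\gamma_*\cO$ is almost perfect. By the
projection formula and \eqref{eq:star}, the $B$-module
\[ u^*K=\Gamma(Z_B,\gamma_*\cO\otimes K_B) \]
is almost perfect. Hence $K$ is almost perfect.

\smallskip\noindent\emph{Properness.}
Let $W$ be the support of $H_i(K)$, with its reduced structure. Let $B$ be a classical
Noetherian local $A$-algebra with residue field $\kappa$. Let $T\subset Z_B$ be a
classical closed subspace that lies over $W$ and misses the closed fiber $Z_\kappa$. We
claim that $T$ is empty.

For $P\in\Perf Z_B$, the module $\Gamma(Z_B,P\otimes\cO_T\otimes K_B)$ is almost
perfect by \eqref{eq:star}. Its tensor product with $\kappa$ vanishes by base change,
so it is zero by Nakayama's lemma. As $Z_B$ is perfect, $\cO_T\otimes K_B=0$. But at a
point of $T$, both $\cO_T$ and $K_B$ would have nonzero derived fibers by
\ref{na:coh}, and so would their tensor product. This proves the claim.

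Now put $R=H_0(A)$, let $T\subset W\times_R\mathbb A^n_R$ be closed, and let
$y\in\mathbb A^n_R$ be a point outside its image. The claim, applied to the local ring
at $y$, shows that no generization of $y$ is in the image. So the image is stable under
specialization, and $W$ is proper by \ref{na:proper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perf}]
We return to $Z=X\times_SY$. By \eqref{eq:BFN}, we must show that
$\Phi_K(\Perf X)\subset\DCoh Y$ if and only if $K\in\DCoh_{\pY}(Z)$. Both conditions
are smooth local on $Y$, so let $Y=\Spec A$. By \ref{na:gen}, the first condition says
that $\Gamma(Z,P\otimes K)\in\DCoh A$ for all $P\in\Perf Z$. This holds for
$K\in\DCoh_{\pY}(Z)$ by \ref{na:proper}. Conversely, if it holds, then $K$ is bounded
by Lemma~\ref{lem:bounded}, and its homology sheaves are coherent with proper support
by Proposition~\ref{prop:key}.
\end{proof}

\section{Functors on $\DCoh$}\label{sec:dcoh}

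\begin{na}
In this section $S$ is as in Theorem~\ref{thm:dcoh}. Thus $X$ is a Noetherian algebraic
stack with affine diagonal, which we do not assume to be perfect.
\end{na}

We first work over an affine base and show that every functor in question is right
bounded, and so has a kernel. We then reduce to an affine base and identify the kernels
using Proposition~\ref{prop:key}.

\subsection{A uniform bound, and the existence of kernels}

In this subsection $S$ and $Y=\Spec A$ are affine. So $X$ is an algebraic space, and in
particular it is perfect.

\begin{prop}\label{prop:uniform}
Let $F\colon\DCoh X\to\Mod_A$ be an exact functor whose values are bounded. Then there
is an integer $c$ such that $H_iF(M)=0$ for all $M\in\Coh X$ and all $|i|>c$. In
particular, $F$ is right bounded.
\end{prop}

\begin{proof}
We show by Noetherian induction on closed subsets $W\subset X$ that one bound works for
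all coherent sheaves supported on $W$. Such a sheaf is a finite iterated extension of
coherent sheaves on the reduced irreducible components of $W$, and bounds are preserved
by extensions. So it suffices to treat sheaves on an integral classical closed subspace
$W$, knowing the result for smaller closed subsets.

Choose a nonempty regular affine open $U\subset W$, of dimension $d$ say. Choose a
bound $c$ that works for $\cO_W$ and for all coherent sheaves supported on
$W\setminus U$. For $|i|>c+1$, the functor $H_iF$ inverts every map in $\Coh W$ that is
an isomorphism over $U$, since the kernel and cokernel are supported on $W\setminus U$.
The graph of an isomorphism $M|_U\cong M'|_U$ extends to a coherent subsheaf of
$M\oplus M'$, and both of its projections are such maps. So for $|i|>c+1$, the
isomorphism class of $H_iF(M)$ depends only on that of $M|_U$.

We claim that if $M|_U$ has projective dimension at most $e$, then $H_iF(M)=0$ for
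$|i|>c+1+e$. Choose a surjection $\cO_U^r\to M|_U$, and extend its kernel to a coherent
subsheaf $N\subset\cO_W^r$. If $e=0$, then $(M\oplus N)|_U\cong\cO_U^r$, and the claim
follows. If $e>0$, we may replace $M$ by $\cO_W^r/N$. Then $N|_U$ has projective
dimension at most $e-1$, and the claim follows by induction from the exact sequence
\[ H_iF(\cO_W^r)\longrightarrow H_iF(M)\longrightarrow H_{i-1}F(N). \]
Since $U$ is regular we can always take $e=d$, so $c+1+d$ is a bound for all of
$\Coh W$.
\end{proof}

For $\cC=\APerf X$ or $\DCoh X$, let
$\Fun^+(\cC)\subset\Fun^{ex}_{\Perf S}(\cC,\Mod_A)$ be the full subcategory of right
bounded functors. Let $\QC(Z)_{>-\infty}$ be the category of bounded below kernels.
Their transforms are right bounded, because $Z$ has finite cohomological dimension.

\begin{prop}\label{prop:kernels}
The transform and the restriction are equivalences
\[ \QC(Z)_{>-\infty}\isoto\Fun^+(\APerf X)\isoto\Fun^+(\DCoh X). \]
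\end{prop}

\begin{proof}
By Lemmas~\ref{lem:truncate}(1) and~\ref{lem:kan}, restriction to $\Perf X$ is fully
faithful on $\Fun^+(\APerf X)$. By \eqref{eq:BFN}, it therefore embeds this category in
$\QC(Z)$, sending $\Phi_K$ to $K$ for each bounded below $K$. If $K$ is the image of an
arbitrary $G\in\Fun^+(\APerf X)$, then $\Gamma(Z,p^*P\otimes K)=G(P)$ is bounded below
for all $P\in\Perf X$. So $K$ is bounded below, by \ref{na:gen} and
Lemma~\ref{lem:bounded}. This gives the first equivalence.

For $E\in\APerf X$ and $N\in\DCoh X$ we have $\Hom(E,N)=\colim_n\Hom(\tau_{\le n}E,N)$.
So the right Kan extension of a functor $F$ on $\DCoh X$ is
$E\mapsto\lim_nF(\tau_{\le n}E)$. It is right bounded if $F$ is, since a sequential
limit lowers connectivity by at most one. By \eqref{eq:trunc}, every
$G\in\Fun^+(\APerf X)$ is right Kan extended from $\DCoh X$. Lemma~\ref{lem:kan} now
gives the second equivalence.
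\end{proof}

\subsection{Changing the base, and recognizing the kernels}

The next lemma is needed only when $S$ is not affine. Tensor products of small
categories are taken to be idempotent complete.

\begin{lemma}\label{lem:smooth}
Let $s\colon S'\to S$ be smooth with $S'$ affine, and let
$q\colon X'=X\times_SS'\to X$ be the projection.
\begin{enumerate}
\item The identity of $\QC(X')$ lies in the thick subcategory of exact endofunctors
generated by $q^*q_*$.
\item Pullback induces an equivalence $\DCoh X\otimes_{\Perf S}\Perf S'\isoto\DCoh X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $q$ is smooth and affine, so $q^*$ and $q_*$ are $t$-exact.

(1) The scheme $S''=S'\times_SS'$ is affine, and the diagonal $\delta\colon S'\to S''$
is a section of a smooth morphism. So $\delta_*\cO$ is perfect, and it lies in the
thick subcategory generated by $\cO_{S''}$. Each $L\in\QC(S'')$ pulls back to
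$X'\times_XX'=X\times_SS''$ and defines an endofunctor $\pr_{2*}(\pr_1^*(-)\otimes L)$
of $\QC(X')$. This construction is exact in $L$. By base change, it sends $\delta_*\cO$
to the identity and $\cO_{S''}$ to $q^*q_*$.

(2) The tensor product is generated as a thick subcategory by the objects
$M\otimes\cO_{S'}$ with $M\in\DCoh X$. Its ind-completion is the category of
$s_*\cO$-modules in $\Ind\DCoh X$ \cite[Proposition~4.1]{BFN}, in which these objects
are the free modules. Write $s_*\cO=\colim P_\alpha$, a filtered colimit of perfect
complexes on $S$. The functor $\Gamma(X,-)=\Gamma(S,f_*(-))$ preserves colimits, so
\ref{na:coh} gives
\begin{align*}
\Hom(N\otimes\cO_{S'},M\otimes\cO_{S'})
&=\colim\Hom_X(N,f^*P_\alpha\otimes M)
 =\colim\Gamma\bigl(X,f^*P_\alpha\otimes\cHom(N,M)\bigr)\\
&=\Gamma\bigl(X,q_*q^*\cHom(N,M)\bigr)=\Hom_{X'}(q^*N,q^*M).
\end{align*}
The functor is thus fully faithful, and its image is a thick subcategory
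$\cT\subset\DCoh X'$.

Given $N\in\Coh X'$, write $q_*N$ as the union of its coherent subsheaves $M_\beta$.
Then $h(q^*q_*N)=\colim q^*M_\beta$ lies in $\Ind\cT$. By (1), so does $h(N)=N$. Being
compact, $N$ lies in $\cT$. Hence $\cT=\DCoh X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dcoh}]
If $K\in\DCoh_{\pY}(Z/X)$ and $M\in\DCoh X$, then $p^*M\otimes K$ is almost perfect and
locally bounded. Its support is proper over $Y$ by Remark~\ref{rem:support}. So
$\Phi_K(M)\in\DCoh Y$, and the functor in the theorem is defined.

\smallskip\noindent\emph{Reduction to affine $S$ and $Y$.}
Both sides satisfy smooth descent in $Y$, and $\Phi$ commutes with base change. So we
may assume that $Y=\Spec A$, and that $Y\to S$ factors through some $S'$ as in
Lemma~\ref{lem:smooth}. Then $Z=X'\times_{S'}Y$, with projection $p'\colon Z\to X'$,
and $p=qp'$. Part (2) of the lemma shows that precomposition with $q^*$ is an
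equivalence
\[ \Fun^{ex}_{\Perf S'}(\DCoh X',\DCoh Y)\isoto\Fun^{ex}_{\Perf S}(\DCoh X,\DCoh Y), \]
and it is compatible with the two transforms.

The categories of kernels also agree. Finite Tor-dimension over $X'$ implies finite
Tor-dimension over $X$, since $q$ is flat. Conversely, if $K$ has finite Tor-dimension
over $X$, then the functor $N\mapsto p^*q_*N\otimes K=p'^*q^*q_*N\otimes K$ is uniformly
bounded on sheaves. By part (1) of the lemma, so is $N\mapsto p'^*N\otimes K$. We may
therefore replace $X\to S$ by $X'\to S'$ and assume that $S$ is affine.

By Propositions~\ref{prop:uniform} and~\ref{prop:kernels}, $\Phi$ now identifies
$\Fun^{ex}_{\Perf S}(\DCoh X,\DCoh A)$ with the category of bounded below kernels $K$
such that $\Phi_K(\DCoh X)\subset\DCoh A$. It remains to show that every such $K$ lies
in $\DCoh_{\pY}(Z/X)$.

\smallskip\noindent\emph{Coherence and support.}
Let $P\in\Perf X$. The module $\Phi_K(P)$ is bounded below. By \eqref{eq:trunc}, we
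have $H_i\Phi_K(P)=H_i\Phi_K(\tau_{\le n}P)$ for large $n$, and this is finitely
generated. So $\Gamma(Z,p^*P\otimes K)\in\APerf A$. By \ref{na:gen} and
Proposition~\ref{prop:key}, $K$ is almost perfect and its homology sheaves have proper
support.

\smallskip\noindent\emph{Tor-dimension.}
Let $M=\bigoplus M_\beta$, where $M_\beta$ runs through the isomorphism classes in
$\Coh X$. For $P\in\Perf X$, the complexes $P\otimes M_\beta\in\DCoh X$ have homology
in a range of degrees independent of $\beta$. By Proposition~\ref{prop:uniform}, so do
their transforms. Thus
\[ \Gamma(Z,p^*P\otimes p^*M\otimes K)=\bigoplus_\beta\Phi_K(P\otimes M_\beta) \]
is bounded. By \ref{na:gen} and Lemma~\ref{lem:bounded}, there is an integer $b$ with
$H_i(p^*M\otimes K)=0$ for $i>b$. The same $b$ works for each summand $M_\beta$, and
hence, by filtered colimits, for every quasi-coherent sheaf on $X$. This is the
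condition of Definition~\ref{def:rel}.
\end{proof}

\subsection{Complement: the perfectness of $X$}\label{ssec:complement}

The following observation is not used above. Let an affine algebraic group $G$ act on a
classical proper algebraic space $W$ over $k$. Take $S=BG$, $X=W/G$ and $Y=\Spec k$, so
that $Z=W$. We claim that if the functor of Theorem~\ref{thm:perf} is fully faithful,
then $X$ is perfect.

Let $\cT\subset\Perf W$ be the thick subcategory generated by pullbacks from $\Perf X$.
It is closed under duals, and the computation in Lemma~\ref{lem:smooth}(2) identifies
it with $\Perf X\otimes_{\Perf S}\Perf k$. Hence
$\Fun^{ex}_{\Perf S}(\Perf X,\Mod_k)\simeq\Ind\cT$, and $\Phi$ becomes the right
adjoint $\Pi$ of the inclusion $\Ind\cT\subset\QC(W)$. Full faithfulness says that for
all $M,N\in\DCoh W$, the cone $C$ of $\Pi M\to M$ satisfies $\Hom(C,N)=0$. Take
$N=P\otimes\omega_W$, with $P$ perfect and $\omega_W$ the dualizing complex. Serre
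duality gives $\Hom(P,C)=0$ for all $P$, so $C=0$. Thus $\cT=\Perf W$.

Now suppose that $E\in\QC(X)$ is right orthogonal to $\Perf X$. Since $S$ is perfect,
$f_*(P\otimes E)=0$ for all $P\in\Perf X$. By base change, $E|_W$ is right orthogonal
to $\cT$, so $E=0$. Perfect complexes on $X$ are compact because $\Gamma(X,-)$
preserves colimits, and so $X$ is perfect.

\end{document}
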